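# An elementary proof of existence and uniqueness for degenerate complex Monge–Ampère flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Do, Le and Tô proved that the Cauchy–Dirichlet problem for $(dd^cu)^n=e^{\partial_tu+F(t,z,u)}f(z)\,dV$ has a unique viscosity solution for admissible initial data. We give a short proof of the full theorem, including the comparison principle on which it rests. The proof uses only calculus, linear algebra and basic properties of subharmonic functions. It needs neither the Jensen–Ishii maximum principle nor the solvability of any auxiliary Monge–Ampère equation. We also show that uniqueness can fail if $f$ depends on time.

## 1. Introduction

### The theorem

Let $\Omega\subset\mathbb C^n$ be a smooth bounded strongly pseudoconvex domain, and let $0<T<\infty$. Put
$$Q=(0,T)\times\Omega,\qquad \Gamma=(\{0\}\times\overline\Omega)\cup([0,T)\times\partial\Omega).$$
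The data are those of [DLT]:

- $F$ is continuous on $[0,T]\times\overline\Omega\times\mathbb R$ and nondecreasing in the last variable;
- $f\ge0$ is bounded and continuous on $\Omega$;
- $\varphi$ is continuous on $[0,T]\times\partial\Omega$;
- $u_0\in C(\overline\Omega)$ is plurisubharmonic in $\Omega$, and $u_0=\varphi(0,\cdot)$ on $\partial\Omega$.

Let $g\in C(\Gamma)$ be the function given by $u_0$ and $\varphi$. Write $Hq=(\partial^2q/\partial z_j\partial\bar z_k)$. After absorbing a dimensional constant into $f$, the problem reads
$$\det Hu=G(t,z,u,\partial_tu)\ \text{ in }Q,\qquad u=g\ \text{ on }\Gamma, \tag{1}$$
where
$$G(t,z,r,p)=f(z)\,e^{p+F(t,z,r)}.$$
We abbreviate $G[q]=G(t,z,q,\partial_tq)$.

An *upper test* for $w$ at a point is a $C^{1,2}$ function $q$ that equals $w$ at the point and satisfies $q\ge w$ nearby. For a *lower test* we require $q\le w$. Tests for functions of $z$ alone are $C^2$.

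- A *subsolution* is an upper semicontinuous (usc) function $Q\cup\Gamma\to\mathbb R$ whose upper tests at points of $Q$ satisfy $\det Hq\ge G[q]$ at the contact point.
- A *supersolution* is a lower semicontinuous (lsc) function $Q\cup\Gamma\to\mathbb R$ whose lower tests at points of $Q$ satisfy $\det Hq\le G[q]$ at the contact point, provided $Hq\ge0$ there.
- A *solution* of (1) is both, and equals $g$ on $\Gamma$.

The pair $(u_0,f)$ is *admissible* if for every $\varepsilon>0$ there are $u_\varepsilon\in C(\overline\Omega)$ and $K_\varepsilon>0$ such that $u_0\le u_\varepsilon\le u_0+\varepsilon$, and every lower test $q$ for $u_\varepsilon$ with $Hq\ge0$ satisfies $\det Hq\le K_\varepsilon f$ at the contact point. The function $u_\varepsilon$ need not be plurisubharmonic.

**Theorem** ([DLT, Theorem 1.2]). *If $(u_0,f)$ is admissible, then (1) has a unique solution.*

Strong pseudoconvexity is used only to obtain a function $\rho\in C(\overline\Omega)\cap C^2(\Omega)$ with
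$$\rho\le0,\qquad \rho|_{\partial\Omega}=0,\qquad H\rho\ge \mathrm{Id}.$$

### Earlier proofs

Eyssidieux, Guedj and Zeriahi [EGZ2] proved the comparison principle, and proved the theorem for time-independent $\varphi$. Do, Le and Tô [DLT] obtained the general statement from that comparison principle. They glue separate initial and lateral barriers, and their upper barrier uses the Bedford–Taylor solution of the elliptic Dirichlet problem.

Guedj, Lu and Zeriahi [GLZ] gave another proof for $f>0$ almost everywhere, combining parabolic pluripotential theory with the comparison principle of [EGZ2]. Do and Pham [DP] treated further time-dependent densities. Do [D] extended the theorem to Hessian type equations, by the most direct earlier argument that I know.

All these proofs rest on the parabolic Jensen–Ishii maximum principle [CIL, Theorem 8.3], and hence on Alexandrov's theorem and Jensen's lemma. To apply that principle, they first regularize in time and derive perturbed equations for the regularizations.

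### What is new

We keep the usual outline of comparison, barriers and Perron's method. We replace the two steps that are specific to the equation.

1. **Comparison by doubling only time.** Maximizing over one of the two time variables turns the subsolution into a function of $z$ satisfying $\det HU\ge\text{constant}$. Its ordinary mollifications then serve as test functions for the supersolution. This removes the Jensen–Ishii principle. The density $f$ is evaluated at the same point on both sides, so no bound on time derivatives is needed. This removes the regularization in time.

2. **One explicit formula for the barriers.** Formula (6) gives both barriers on the whole parabolic boundary. There is no gluing and no auxiliary equation.

Sections 2–5 contain the whole proof. Section 6, which the proof does not use, gives a counterexample to uniqueness for time-dependent $f$.

We use Weierstrass approximation and the following textbook facts. A bounded usc function is subharmonic if it satisfies comparison with harmonic functions on balls. Its mollifications are then subharmonic, and its standard radial mollifications decrease to it. Upper tests for a plurisubharmonic function have $Hq\ge0$, by the sub-mean inequality on complex discs. Finally, for Hermitian matrices,
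$$\det(X+Y)\ge\det X+\lambda^n\qquad\text{if } X\ge0,\quad Y\ge\lambda\,\mathrm{Id},\quad \lambda\ge0. \tag{2}$$

## 2. Mollification

The following lemma is known. Its proof is Gaveau's linearization [G], as used in [EGZ1].

**Lemma 1.** *Let $c\ge0$, and let $U$ be bounded and usc on an open ball in $\mathbb C^n$. Suppose all upper tests for $U$ satisfy $\det Hq\ge c$ at the contact point. Then, on any smaller concentric ball, the standard mollifications $U_j$ decrease to $U$ and satisfy $HU_j\ge0$ and $\det HU_j\ge c$.*

*Proof.* Let $\mathcal A$ be the set of positive Hermitian matrices of determinant $1$. For Hermitian $X$,
$$X\ge0\ \text{ and }\ \det X\ge c\quad\Longleftrightarrow\quad \operatorname{tr}(AX)\ge nc^{1/n}\ \text{ for all }A\in\mathcal A. \tag{3}$$
The forward implication is the arithmetic–geometric mean inequality. Conversely, matrices $A$ that are diagonal in an eigenbasis of $X$ exclude negative eigenvalues. Then take $A$ proportional to $(X+\delta\,\mathrm{Id})^{-1}$ and let $\delta\downarrow0$.

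Every upper test $q$ for $U$ has $Hq\ge0$. Otherwise, by adding a nonnegative Hermitian form centred at the contact point, we could keep one eigenvalue negative and make all the others positive. This would give an upper test with negative determinant.

Fix $A\in\mathcal A$. The operator $\Delta_A=\operatorname{tr}(AH\,\cdot)$ is the Laplacian in suitable linear coordinates. By (3), all upper tests for
$$W=U-nc^{1/n}|z|^2/\operatorname{tr}A$$
satisfy $\Delta_Aq\ge0$. Hence $W$ is subharmonic in those coordinates. Indeed, suppose a harmonic function $h$ dominated $W$ on the boundary of a ball but not inside. Then $W-h+\delta|z|^2$ would have an interior maximum for small $\delta>0$, giving an upper test with $\Delta_Aq<0$.

Mollifying $W$ gives $\Delta_AU_j\ge nc^{1/n}$ for every $A\in\mathcal A$, so (3) applies to $HU_j$. The case $A=\mathrm{Id}$ shows that $U$ is subharmonic, so $U_j\downarrow U$. ∎

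## 3. Comparison

The next lemma takes the place of the Jensen–Ishii principle.

**Lemma 2.** *Let $u$ be a subsolution and $v$ a supersolution. Suppose that*
$$u(s,z)-\alpha(s)-v(t,z)+\beta(t)+h(z)$$
*has a strict local maximum at $(s_0,t_0,z_0)\in(0,T)^2\times\Omega$. Here $\alpha,\beta$ are $C^1$, and $h$ is $C^2$ with $Hh\ge\varepsilon\,\mathrm{Id}$ for some $\varepsilon>0$. Put*
$$a=G\big(s_0,z_0,u(s_0,z_0),\alpha'(s_0)\big),\qquad b=G\big(t_0,z_0,v(t_0,z_0),\beta'(t_0)\big).$$
*Then $a+\varepsilon^n\le b$.*

*Proof.* Put $\tilde u=u-\alpha$ and $\tilde v=v-\beta-h$. Adding constants to $\alpha$ and $\beta$, we may assume $\tilde u(s_0,z_0)=\tilde v(t_0,z_0)=0$. There are compact intervals $I,J$ and a closed ball $B$, centred at $s_0,t_0,z_0$, such that
$$\tilde u(s,z)<\tilde v(t,z)\quad\text{on }(I\times J\times B)\setminus\{(s_0,t_0,z_0)\}. \tag{4}$$

*Step 1: eliminate $s$.* Suppose $s_j\in I$, $z_j\to z_0$ and $\liminf\tilde u(s_j,z_j)\ge0$. By (4), $\tilde u(s,z_0)<0$ for $s\ne s_0$. Upper semicontinuity therefore forces $s_j\to s_0$ and $u(s_j,z_j)\to u(s_0,z_0)$.

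Fix $\theta\in(0,1)$. Since $G$ is continuous and nonnegative, it follows that there is $\eta>0$ such that, after shrinking $B$, all $(s,z)\in I\times B$ satisfy
$$\tilde u(s,z)\ge-\eta\quad\Longrightarrow\quad s\in\operatorname{int}I\ \text{ and }\ G\big(s,z,u(s,z),\alpha'(s)\big)\ge\theta a. \tag{5}$$

Let $P(z)=a^{1/n}|z-z_0|^2-\eta$. Since $\tilde v$ is lsc, we can shrink $J$ and $B$ so that $P<\tilde v$ on $J\times B$. Define
$$U(z)=\max\Big\{P(z),\ \max_{s\in I}\tilde u(s,z)\Big\}.$$
This function is bounded and usc on $B$, and $U(z_0)=0$. Moreover, $U(z)<\tilde v(t,z)$ on $J\times B$ except at $(t_0,z_0)$.

Let $q$ be an upper test for $U$ at $z\in\operatorname{int}B$. If $U(z)=P(z)$, then $Hq(z)\ge a^{1/n}\mathrm{Id}$. Otherwise $U(z)=\tilde u(s,z)\ge-\eta$ for some $s\in I$. Then (5) applies, and $q+\alpha$ is an upper test for $u$ at $(s,z)$. In both cases $\det Hq(z)\ge\theta a$.

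*Step 2: mollify and touch $v$.* On a smaller concentric closed ball $B'$, Lemma 1 gives smooth $U_j\downarrow U$ with $HU_j\ge0$ and $\det HU_j\ge\theta a$. Let $(t_j,z_j)$ maximize $U_j-\tilde v$ on $J\times B'$. The maximum $m_j$ is at least $U_j(z_0)\ge0$, so
$$\tilde v(t_j,z_j)\le U_j(z_j)\le U_i(z_j)\qquad(j\ge i).$$
Let $j\to\infty$ along any subsequence with $(t_j,z_j)\to(t,z)$, and then let $i\to\infty$. We get
$$\tilde v(t,z)\le\liminf\tilde v(t_j,z_j)\le\limsup\tilde v(t_j,z_j)\le U(z).$$
Hence $(t_j,z_j)\to(t_0,z_0)$ and $v(t_j,z_j)\to v(t_0,z_0)$.

For large $j$, the function $U_j+h+\beta-m_j$ is thus a lower test for $v$ at $(t_j,z_j)$, with positive complex Hessian. By (2),
$$\theta a+\varepsilon^n\le\det(HU_j+Hh)(z_j)\le G\big(t_j,z_j,v(t_j,z_j),\beta'(t_j)\big)\longrightarrow b.$$
Let $\theta\uparrow1$. ∎

We now apply the classical doubling of variables (see [CIL]) to time alone.

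**Proposition 3.** *If $u$ is a subsolution, $v$ is a supersolution and $u\le v$ on $\Gamma$, then $u\le v$ in $Q$.*

*Proof.* Suppose not. Choose $S<T$ and $\varepsilon>0$ so that $u-v+2\varepsilon\rho-\varepsilon/(S-t)$ takes a value $m>0$ in $(0,S)\times\Omega$. The usc function
$$\Phi_k(s,t,z)=u(s,z)-v(t,z)+2\varepsilon\rho(z)-\frac{\varepsilon}{S-s}-k(s-t)^2,$$
taken to be $-\infty$ at $s=S$, attains its maximum over $[0,S]^2\times\overline\Omega$ at some $(s_k,t_k,z_k)$. The maximum is at least $m$.

On $[0,S]\times\overline\Omega$, the function $u$ is bounded above and $v$ is bounded below. Hence $s_k-t_k\to0$ as $k\to\infty$, and $s_k$ stays away from $S$. Also $u(s_k,z_k)\ge v(t_k,z_k)+m$, so both of these values stay bounded.

By semicontinuity, any cluster point $(\tau,\tau,\zeta)$ satisfies $(u-v)(\tau,\zeta)\ge m$, so $(\tau,\zeta)\notin\Gamma$. Since $F$ is monotone in its last variable and uniformly continuous on compact sets, we can fix $k$ such that $(s_k,t_k,z_k)\in(0,S)^2\times\Omega$ and
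$$F\big(t_k,z_k,v(t_k,z_k)\big)\le F\big(s_k,z_k,u(s_k,z_k)\big)+\varepsilon/S^2.$$

Put $p=2k(s_k-t_k)$ and
$$\alpha(s)=\frac{\varepsilon}{S-s}+ps+3k(s-s_k)^2,\qquad \beta(t)=pt-3k(t-t_k)^2,$$
$$h(z)=2\varepsilon\rho(z)-\varepsilon|z-z_k|^2.$$
With $x=s-s_k$ and $y=t-t_k$, the function in Lemma 2 equals, up to a constant,
$$\Phi_k-k\big(3x^2+3y^2-(x-y)^2\big)-\varepsilon|z-z_k|^2.$$
It has a strict maximum at $(s_k,t_k,z_k)$, because $(x-y)^2\le2x^2+2y^2$. Lemma 2 gives $a<b$.

On the other hand, $\alpha'(s_k)\ge p+\varepsilon/S^2$ and $\beta'(t_k)=p$. Therefore
$$a\ge f(z_k)\,e^{p+\varepsilon/S^2+F(s_k,z_k,u(s_k,z_k))}\ge f(z_k)\,e^{p+F(t_k,z_k,v(t_k,z_k))}=b,$$
a contradiction. ∎

## 4. Barriers

A multiple of $\rho$ combined with a fractional power of $t$ appears in the Hölder estimates of [DLT, §5]. Making that multiple proportional to $t$ lets one formula handle all of $\Gamma$, from both sides.

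**Lemma 4.** *Let $(u_0,f)$ be admissible and let $\varepsilon>0$. There are a continuous subsolution $w_-$ and a continuous supersolution $w_+$ such that*
$$w_-\le g\le w_+\quad\text{and}\quad |w_\pm-g|\le(3+2\sqrt T)\,\varepsilon\qquad\text{on }\Gamma.$$

*Proof.* Choose a real polynomial $\pi$ with $|\pi-\varphi|\le\varepsilon/2$ on $[0,T]\times\partial\Omega$. Put $\psi(t,z)=\pi(t,z)-\pi(0,z)$. Then $|u_0+\psi-g|\le\varepsilon$ on $\Gamma$. Since $\psi(0,\cdot)=0$, there is $C>0$ such that, on $[0,T]\times\overline\Omega$,
$$-Ct\,\mathrm{Id}\le H\psi\le Ct\,\mathrm{Id},\qquad |\partial_t\psi|+|F(t,z,u_0+\psi)|\le C.$$

For a large constant $M>0$, define
$$\boxed{\ \chi=\varepsilon+2\varepsilon\sqrt t-(C+M)\,t\rho,\qquad w_-=u_0+\psi-\chi,\qquad w_+=u_\varepsilon+\psi+\chi.\ } \tag{6}$$
The assertions on $\Gamma$ hold because $t\rho=0$ there.

In $Q$ we have $w_-\le u_0+\psi\le w_+$, and
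$$\partial_t\chi\ge\varepsilon/\sqrt t,\qquad H(\pm\psi-\chi)\ge Mt\,\mathrm{Id}.$$
The functions $w_\pm$ are differentiable in $t>0$. So a test function for either has the same time derivative as it does at the contact point.

Let $q$ be an upper test for $w_-$ at $(t,z)$. Then $(q-\psi+\chi)(t,\cdot)$ is an upper test for the plurisubharmonic function $u_0$, so $Hq\ge Mt\,\mathrm{Id}$. Hence
$$\det Hq\ge(Mt)^n\ge\|f\|_\infty\,e^{C-\varepsilon/\sqrt t}\ge G[q].$$
The middle inequality holds for all $t>0$ once $M$ is large, because $t^{-n}e^{-\varepsilon/\sqrt t}$ is bounded.

Let $q$ be a lower test for $w_+$ at $(t,z)$ with $Hq\ge0$. Then $(q-\psi-\chi)(t,\cdot)$ is a lower test for $u_\varepsilon$, with complex Hessian at least $Hq+Mt\,\mathrm{Id}$. Admissibility and (2) give
$$\det Hq+(Mt)^n\le K_\varepsilon f(z).$$
In particular, such a test can exist only when $t\le(K_\varepsilon\|f\|_\infty)^{1/n}/M$. For large $M$, this forces $e^{\varepsilon/\sqrt t-C}\ge K_\varepsilon$. Then
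$$\det Hq\le K_\varepsilon f(z)\le f(z)\,e^{\varepsilon/\sqrt t-C}\le G[q].\qquad ∎$$

## 5. Proof of the theorem

Uniqueness follows from Proposition 3. For existence we use Ishii's form of Perron's method [I], and include the argument.

Let $\mathcal S$ be the set of subsolutions that are at most $g$ on $\Gamma$, and let $u=\sup\mathcal S$. Write $u^*$ and $u_*$ for its usc and lsc envelopes. Lemma 4 and Proposition 3 give
$$w_-\le u_*\le u^*\le w_+$$
for every $\varepsilon>0$. Thus $u$ is bounded, and $u_*=u^*=g$ on $\Gamma$.

*The function $u^*$ is a subsolution.* Let $q$ be an upper test for $u^*$ at $x\in Q$. After adding $|y-x|^4$ to $q(y)$, we may assume that $x$ is the only maximum point of $u^*-q$ on a closed ball $N\subset Q$ centred at $x$. Choose $x_j\to x$ and $w_j\in\mathcal S$ with $w_j(x_j)\to u^*(x)$. If $y_j$ maximizes $w_j-q$ on $N$, then
$$0\ge(u^*-q)(y_j)\ge(w_j-q)(y_j)\ge(w_j-q)(x_j)\to0.$$
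So $y_j\to x$, and for large $j$ the function $q+(w_j-q)(y_j)$ is an upper test for $w_j$ at $y_j$. Passing to the limit gives $\det Hq\ge G[q]$ at $x$. Hence $u^*\in\mathcal S$, and $u=u^*$.

*The function $u_*$ is a supersolution.* Otherwise some lower test $q$ for $u_*$ at a point $x\in Q$ has $Hq\ge0$ and $\det Hq>G[q]\ge0$ there. In particular $Hq(x)>0$. Put
$$q_r(y)=q(y)+r^4-|y-x|^4.$$
For small $r>0$, the ball $|y-x|\le2r$ lies in $Q$, and on it we have $q\le u$, $Hq_r>0$ and $\det Hq_r>G[q_r]$.

Replace $u$ by $\max(u,q_r)$ on this ball. This changes nothing where $|y-x|\ge r$. An upper test for a maximum of two functions is an upper test for one of them, so the new function belongs to $\mathcal S$. Therefore $q_r\le u$ near $x$. This gives $q(x)+r^4\le u_*(x)=q(x)$, a contradiction.

Proposition 3 now gives $u\le u_*$. Hence $u=u^*=u_*$ is continuous and solves (1). ∎

## 6. Uniqueness can fail when the density depends on time

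Do and Pham [DP, §1] state that existence and uniqueness are open for a general bounded continuous density $f(t,z)\ge0$. The following example, which I have not found in the literature, answers the uniqueness question negatively. The definitions are those of Section 1, with $f(t,z)$ in place of $f(z)$.

**Proposition 5.** *Let $\Omega$ be the unit ball, $T=3$, $F=0$ and $u_0=|z|^2$. There are a Lipschitz density $f(t)\ge0$ and a continuous $\varphi$ such that $(u_0,f(0))$ is admissible and (1) has two distinct solutions.*

*Proof.* Let $E\subset[1,2]$ be the translated middle-thirds Cantor set. Let $\kappa$ be its Cantor function, extended by $0$ on $[0,1]$ and by $1$ on $[2,3]$. Put
$$f(t)=\operatorname{dist}(t,E),\qquad L(t)=\int_0^t\log f(s)\,ds.$$
The function $\log f$ is integrable, because $E$ is null and its gaps of length $3^{-k}$ contribute $O(k(2/3)^k)$ in total. Take $\varphi=1+\kappa-L$. Since $f(0)=1$, the pair $(u_0,f(0))$ is admissible.

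The first solution is
$$u_1=|z|^2+\kappa(t)-L(t).$$
It is a classical solution for $t\notin E$. At a time $t\in E$, every upper test has $\det Hq\ge1>0=G[q]$. There is no lower test at such a time, because $f\le\delta$ on $[t-\delta,t]$ and so
$$\frac{u_1(t,z)-u_1(t-\delta,z)}{\delta}\ge-\log\delta\longrightarrow+\infty\qquad(\delta\downarrow0).$$

For the second solution, use the theorem to solve $\det Hw=e^{\partial_tw}$ with $w=|z|^2+\kappa(t)$ on $\Gamma$. Put $u_2=w-L$, so that $u_2=u_1$ on $\Gamma$. The $C^1$ functions $L_j(t)=\int_0^t\log(f+1/j)\,ds$ converge uniformly to $L$, and $w-L_j$ solves the equation with density $f+1/j$.

Given a test for $u_2$, make the contact strict as in Section 5. Up to constants tending to zero, it is then a test for $w-L_j$ at points converging to the contact point. The viscosity inequalities pass to the limit. For lower tests only the case $Hq>0$ needs checking, and this condition persists at nearby points. So $u_2$ is a solution.

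If $u_1=u_2$, then $w=|z|^2+\kappa(t)$. The function $\kappa(t)-t/3$ vanishes at $0$ and $3$ and is positive at $2$, so it has an interior maximum. There $|z|^2+t/3+\text{const}$ is an upper test for $w$. This gives $1\ge e^{1/3}$, which is false. ∎
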